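\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\multiset[2]{\left(\!\!\binom{#1}{#2}\!\!\right)}
\newcommand\indeg{\operatorname{indeg}}
\newcommand\outdeg{\operatorname{outdeg}}
\newcommand\vol{\operatorname{vol}}
\newcommand\PS{\operatorname{PS}}
\newcommand\Car{\operatorname{Car}}
\newcommand\car{\operatorname{car}}
\newcommand\FF{\mathcal{F}}
\newcommand\GG{\widehat{G}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\Sym{\mathfrak{S}}
\renewcommand\vec[1]{\mathbf{#1}}

\title{Factorizations of volumes of flow polytopes of caracol type}
\author{Claude}
\date{Autonomous unpublished manuscript}

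\begin{document}

\begin{abstract}
Jang and Kim proved a product formula for the Ehrhart-like polynomial of the
caracol graph, which consists of one vertex joined to a Pitman--Stanley graph.
In this paper their formula is extended to a factorization in which the vertex
is replaced by an arbitrary graph and the Pitman--Stanley graph by an analogue
of any rational slope. Among the graphs containing a spanning Pitman--Stanley
graph, these analogues are shown to be the only ones with such a factorization.
We also determine all ways of attaching a Pitman--Stanley graph for which a
two-parameter refinement splits into linear factors. Finally, we compute the
$h^*$-polynomial of the polytope of Jang and Kim and prove that it is
real-rooted. The proofs use integer flows and cyclic lemmas.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about product formulas for volumes of flow polytopes. The best
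known one is the product of Catalan numbers for the Chan--Robbins--Yuen
polytope, which Zeilberger \cite{Zeilberger} derived from the Morris constant
term identity. Further formulas have been found for complete multigraphs
\cite{CKM}, Pitman--Stanley graphs \cite{PitmanStanley}, and caracol graphs and
their variations \cite{Benedetti,JangKim,Yip}. We show that the formula of Jang
and Kim \cite{JangKim} for the caracol graph comes from a general
factorization, and we prove two converses which describe how far this
factorization extends. We begin with some notation.

Let $[n]=\{1,\dots,n\}$. For a vector $\vec a$ we write $|\vec a|$ for the sum
of its entries, and inside a vector $z^m$ stands for $m$ entries equal to $z$.
By a \emph{graph} we mean a directed multigraph $G$ on $[n+1]$ in which every
edge $(i,j)$ satisfies $i<j$ and every $i\in[n]$ has an outgoing edge. Let
$d_G$ be the number of edges of $G$ minus $n$. For $\vec a\in\ZZ^n$, an
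\emph{$\vec a$-flow} assigns nonnegative real numbers to the edges so that the
outflow minus the inflow at each $i\in[n]$ is $a_i$. The $\vec a$-flows form
the \emph{flow polytope} $\FF_G(\vec a)$. All volumes are normalized.

The \emph{Pitman--Stanley graph} $\PS_{n+1}$ has the edges $(i,i+1)$ for
$i\in[n]$ and $(i,n+1)$ for $i\in[n-1]$. The \emph{caracol graph} $\Car_{n+1}$
consists of a copy of $\PS_n$ on $\{2,\dots,n+1\}$ and the edges $(1,i)$ for
$2\le i\le n$.

For $\vec k\in\ZZ_{>0}^n$, form $\GG(\vec k)$ by adjoining to $G$ a vertex $0$
and $k_i$ edges $(0,i)$ for each $i\in[n]$. Set
\[
E_G(\vec k)=\vol\FF_{\GG(\vec k)}(1,0^n).
\]
This is a polynomial in $\vec k$, and $E_G(k):=E_G(k,\dots,k)$ is the
\emph{Ehrhart-like polynomial} of Benedetti et al.~\cite{Benedetti}. In
\cite{JangKim} edges $(0,n+1)$ are adjoined as well. Each of them replaces the
polytope by a lattice pyramid over it, which changes neither the volume nor the
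$h^*$-polynomial. The following formula was conjectured in \cite{Benedetti}.

\begin{theorem}[Jang and Kim \cite{JangKim}]\label{thm:JK}
For $n\ge3$,
\[
E_{\Car_{n+1}}(k)=\frac1{kn+n-3}\binom{kn+2n-5}{n-1}\binom{n+k-3}{k-1}.
\]
\end{theorem}

To state our results, write $n=r+m$ with $r\ge0$ and $m\ge1$, and cut $G$ after
the vertex $r$.
\begin{itemize}
\item The \emph{head} $H$ is the graph on $[r+1]$ obtained by merging
  $r+1,\dots,n+1$ into one vertex and deleting loops. If $r=0$, then $E_H=1$.
\item The \emph{tail} $T$ is the subgraph induced on $\{r+1,\dots,n+1\}$,
  relabeled by $[m+1]$. Note that $d_G=d_H+d_T$.
\item For $i\in[r]$ and $j\in[m+1]$, let $\mu_{i,j}$ be the number of edges
  $(i,r+j)$. The tail is \emph{evenly attached} if
  $\mu_{i,1}=\dots=\mu_{i,m}$ and $\mu_{i,m+1}=0$ for each $i\in[r]$.
\end{itemize}
For coprime integers $m\ge1$ and $d\ge0$, the \emph{rational Pitman--Stanley
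graph} $\PS(m,d)$ is the graph on $[m+1]$ which has, for each $j\in[m]$, the
edge $(j,j+1)$ and $\lceil jd/m\rceil-\lceil (j-1)d/m\rceil$ further edges
$(j,m+1)$. In particular $\PS(m,m-1)=\PS_{m+1}$.

Our first result places no condition on the edges among $1,\dots,r$.

\begin{theorem}\label{thm:main}
Suppose that $G$ has an evenly attached tail $\PS(m,d)$. Then for
$\vec k=(x_1,\dots,x_r,z^m)$ we have
\[
E_G(\vec k)=\frac1m\binom{|\vec k|+d_G-1}{d}\,E_H(x_1,\dots,x_r).
\]
\end{theorem}

For the caracol graph we have $r=1$, $(m,d)=(n-1,n-2)$, $d_G=2n-4$ and
$E_H(k)=\binom{n+k-3}{k-1}$, which gives Theorem~\ref{thm:JK}. Other choices
give product formulas for the $r$-caracol graphs of Yip \cite{Yip}, for caracol
graphs with any number of layers, and for a family combining the Morris
identity with Theorem~\ref{thm:JK}.

In Theorem~\ref{thm:main} the ratio $E_G(k)/E_H(k)$ depends on the head only
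through its numbers of vertices and edges. This property, even for the single
value $k=1$, determines the tail.

\begin{theorem}\label{thm:tails}
Let $T$ be a graph on $[m+1]$ containing $\PS_{m+1}$. The following are
equivalent.
\begin{enumerate}
\item[(a)] For graphs $G$ with evenly attached tail $T$, the ratio
  $E_G(1)/E_H(1)$ is determined by the numbers of vertices and edges of $G$.
\item[(b)] $T=\PS(m,d)$ for some $d$ coprime to $m$.
\end{enumerate}
\end{theorem}

For the ordinary Pitman--Stanley tail there is a finer formula, with a separate
parameter at the vertex $r+1$. We find all attachments for which such a formula
exists. Let $H^+$ be the head obtained by cutting $G$ after $r+1$.

\begin{theorem}\label{thm:attach}
Suppose that $G$ contains the edges $(i,i+1)$ for $i\in[n]$ and has tail
$\PS_{m+1}$ with $m\ge3$. For $c_2,\dots,c_m\in\CC$ the following are
equivalent.
\begin{enumerate}
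\item[(a)] For every $\vec x\in\ZZ_{>0}^r$, the polynomial
  $E_G(\vec x,y,z+c_2,\dots,z+c_m)$ is a product of linear factors in
  $\CC[y,z]$.
\item[(b)] We have $c_2=\dots=c_{m-1}$ and
\begin{equation}\label{eq:mu}
\mu_{i,2}=\dots=\mu_{i,m-1}=\mu_{i,m}+\mu_{i,m+1}\qquad\text{for all }i\in[r].
\end{equation}
\end{enumerate}
Moreover, if \eqref{eq:mu} holds, then for $\vec k=(\vec x,y,z^{m-1})$ we have
\begin{equation}\label{eq:refined}
E_G(\vec k)=\frac1{m-1}\binom{|\vec k|+d_G-1}{m-2}\,E_{H^+}(\vec x,y).
\end{equation}
\end{theorem}

Our last result refines the volume in Theorem~\ref{thm:JK} to the whole Ehrhart
series. Recall that the \emph{$h^*$-polynomial} of a lattice polytope of
dimension $e$ with Ehrhart polynomial $L(t)$ is
$h^*(q)=(1-q)^{e+1}\sum_{t\ge0}L(t)q^t$, and that $h^*(1)$ is the volume.

\begin{theorem}\label{thm:hstar}
Let $G=\Car_{n+1}$ with $n\ge3$, and let $k\ge1$. The $h^*$-polynomial of
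$\FF_{\GG(k,\dots,k)}(1,0^n)$ is
\[
\frac1{n-1}\sum_{0\le i\le j}\binom{k-1}{i}\binom{n-2}{i}
\binom{n-1+i}{j+1}\binom{kn+n-4-i}{j-i}q^j,
\]
and all of its zeros are real.
\end{theorem}

Cyclic arguments were applied to caracol graphs by Yip \cite{Yip} and by Jang
and Kim \cite{JangKim}, who used them to count labeled lattice paths. Here we
rotate the amounts of flow entering the tail, so that the head never has to be
analyzed. The two cyclic lemmas we need are forms of classical results, see
Section~\ref{sec:cyclic}. An earlier factorization of a related kind is due to
Baldoni and Vergne \cite{BV}, who found a linear factor of the Kostant
partition function of the complete graph. M\'esz\'aros \cite{Meszaros}
explained this factor combinatorially and extended it to other graphs.

In Section~\ref{sec:kostant} we express $E_G$ as a sum over the integer flows
of the head. In Section~\ref{sec:cyclic} we evaluate this sum and obtain
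Theorem~\ref{thm:main} and \eqref{eq:refined}. Section~\ref{sec:products}
contains the resulting product formulas. In Section~\ref{sec:converse} we prove
Theorems~\ref{thm:tails} and \ref{thm:attach}, and in Section~\ref{sec:ehrhart}
we prove Theorem~\ref{thm:hstar}.

\section{Kostant partition functions}\label{sec:kostant}

In this section we recall the Lidskii formulas and use them to separate the
head from the tail.

The \emph{Kostant partition function} $K_G(\vec a)$ counts the integer
$\vec a$-flows of $G$. Let $t_i=\outdeg(i)-1$ and $\vec t=(t_1,\dots,t_n)$, so
that $|\vec t|=d_G$. For $\vec s\in\ZZ_{\ge0}^n$ with $|\vec s|=d_G$, put
\[
\kappa_G(\vec s)=K_G(\vec s-\vec t).
\]
In a flow counted by $\kappa_G(\vec s)$ every edge into $n+1$ carries $0$. We
write $\vec s\ge\vec t$ if $s_1+\dots+s_i\ge t_1+\dots+t_i$ for all $i$. The
difference of these two sums is the total flow leaving $[i]$, so
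$\kappa_G(\vec s)=0$ unless $\vec s\ge\vec t$. If the subgraph induced on $[n]$
is the path $1\to\dots\to n$, then $\kappa_G(\vec s)=1$ for all
$\vec s\ge\vec t$.

The following formulas are due to Baldoni and Vergne \cite{BV} and to Postnikov
and Stanley. We take them from \cite[Theorem~1.1]{MM}, applied to $G$, and
\cite[Corollary~1.4]{MM}, applied to $\GG(\vec k)$. As usual,
$\multiset ks=\binom{k+s-1}{s}$.

\begin{theorem}\label{thm:lidskii}
For every graph $G$ we have
\begin{equation}\label{eq:lidskii}
E_G(\vec k)=\sum_{|\vec s|=d_G}\kappa_G(\vec s)\prod_{i=1}^n\multiset{k_i}{s_i}.
\end{equation}
If all $a_i=k_i+\indeg(i)-1$ are nonnegative integers, then this polynomial
takes the value $K_G(\vec a)$. Its homogeneous part of degree $d_G$ equals
$\vol\FF_G(\vec k)/d_G!$ for $\vec k\in\ZZ_{>0}^n$.
\end{theorem}

Now cut $G$ after $r$. Let $\vec x\in\ZZ^r$ be such that
$a_i=x_i+\indeg(i)-1\ge0$ for $i\in[r]$, and let $\Omega$ be the set of integer
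$\vec a$-flows of $H$. We identify the edges of $H$ with the edges of $G$
starting in $[r]$. For $f\in\Omega$ and $j\in[m+1]$, define
\[
w_j(f)=\sum_e\bigl(f(e)+1\bigr),
\]
where $e$ runs over the edges from $[r]$ to $r+j$. Let
$\vec w(f)=(w_1(f),\dots,w_m(f))$.

\begin{lemma}\label{lem:cut}
We have $|\Omega|=E_H(\vec x)$ and $w_1(f)+\dots+w_{m+1}(f)=|\vec x|+d_H$ for
$f\in\Omega$. As polynomials in $\vec y=(y_1,\dots,y_m)$,
\begin{equation}\label{eq:cut}
E_G(\vec x,\vec y)=\sum_{f\in\Omega}E_T(\vec y+\vec w(f)).
\end{equation}
If $J\subseteq[m]$ and, for each $i$, the number $\mu_{i,j}$ is the same for
all $j\in J$, then the multiset $\{\vec w(f):f\in\Omega\}$ is invariant under
permutations of the coordinates in $J$.
\end{lemma}

\begin{proof}
The first claim is Theorem~\ref{thm:lidskii} for $H$. The total flow leaving
$[r]$ is $|\vec a|$, which is $|\vec x|-r$ plus the number of edges inside
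$[r]$. Adding the number of edges leaving $[r]$ gives the second claim.

It suffices to prove \eqref{eq:cut} for $\vec y\in\ZZ_{>0}^m$. Then the left
side counts integer flows of $G$, by Theorem~\ref{thm:lidskii}. Those extending
a given $f\in\Omega$ correspond to the integer flows of $T$ with net flow
$y_j+w_j(f)+\indeg_T(j)-1$ at $j$, and there are $E_T(\vec y+\vec w(f))$ of
these. Finally, a permutation of $J$ can be realized by permuting parallel
edges of $H$, which is a bijection of $\Omega$.
\end{proof}

\section{Two cyclic lemmas}\label{sec:cyclic}

In this section we sum $E_T$ over cyclic rotations of its arguments. The first
lemma rests on the standard argument for counting rational Dyck paths
\cite{Bizley,Spitzer}.

\begin{lemma}\label{lem:cyc1}
For $T=\PS(m,d)$ we have
\[
\sum_\rho E_T(\rho\vec y)=\binom{|\vec y|+d-1}{d},
\]
where $\rho$ runs over the $m$ cyclic rotations of the coordinates.
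\end{lemma}

\begin{proof}
Let $\vec s\in\ZZ_{\ge0}^m$ with $|\vec s|=d$. Since
$t_1+\dots+t_j=\lceil jd/m\rceil$, we have $\kappa_T(\vec s)=1$ if the numbers
$s_1+\dots+s_j-jd/m$ for $0\le j<m$ are all nonnegative, and
$\kappa_T(\vec s)=0$ otherwise. These numbers have distinct fractional parts
because $\gcd(m,d)=1$. Hence their minimum is attained at a unique $j$, and the
rotation starting with $s_{j+1}$ is the only one with
$\kappa_T(\rho\vec s)=1$. By \eqref{eq:lidskii} and the Vandermonde identity,
\[
\sum_\rho E_T(\rho\vec y)=\sum_{|\vec s|=d}\prod_{j=1}^m\multiset{y_j}{s_j}
=\multiset{|\vec y|}{d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides are polynomials, so we may assume $\vec x\in\ZZ_{>0}^r$. By
Lemma~\ref{lem:cut} with $J=[m]$, we can average each summand of \eqref{eq:cut}
over the rotations of $\vec w(f)$. Since $w_{m+1}(f)=0$, the entries of
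$(z^m)+\vec w(f)$ sum to $|\vec k|+d_H$. Lemma~\ref{lem:cyc1} gives
\[
E_G(\vec k)=\sum_{f\in\Omega}\frac1m\binom{|\vec k|+d_H+d-1}{d}
=\frac1m\binom{|\vec k|+d_G-1}{d}E_H(\vec x).\qedhere
\]
\end{proof}

From now on we write $P=E_{\PS_{m+1}}$, where $m\ge2$. For this graph
$\vec t=(1^{m-1},0)$, so by \eqref{eq:lidskii} the polynomial $P(\vec y)$ has
degree $m-1$ and does not involve $y_m$. The next lemma counts lattice paths
below a cyclically shifting boundary, a problem studied by Irving and Rattan
\cite{IR}. We include a short proof.

\begin{lemma}\label{lem:cyc2}
We have
\[
\sum_\rho P\bigl(y_1,\rho(y_2,\dots,y_m)\bigr)=y_1\binom{|\vec y|+m-2}{m-2},
\]
where $\rho$ runs over the $m-1$ cyclic rotations.
\end{lemma}

\begin{proof}
We may assume $\vec y\in\ZZ_{>0}^m$. By Theorem~\ref{thm:lidskii},
$P(\vec y)=K_{\PS_{m+1}}(y_1-1,y_2,\dots,y_m)$. Recording the flow $g_j$ on the
edge $(j,m+1)$, we see that $P(\vec y)$ counts the
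$(g_1,\dots,g_{m-1})\in\ZZ_{\ge0}^{m-1}$ with $g_1+\dots+g_j<y_1+\dots+y_j$ for
all $j<m$. Put $g_m=|\vec y|-g_1-\dots-g_{m-1}$ and form the word
\[
D^{g_1}U_2D^{g_2}U_3\cdots U_mD^{g_m}
\]
of length $\ell=|\vec y|+m-1$. Give $D$ the value $-1$ and $U_j$ the value
$y_j$. The word has total value $-y_1$, and the inequalities say that it is
\emph{good}, meaning that every proper prefix has value greater than $-y_1$.

Hence the sum in the lemma counts the good words among the
$(m-1)\binom{\ell}{m-1}$ words that consist of $|\vec y|$ letters $D$ and the
letters $U_2,\dots,U_m$ in a rotation of their natural order. Cyclic rotation
divides these words into classes of size $\ell$. The cycle lemma of Dvoretzky
and Motzkin \cite{DM}, in the form given in \cite[Section~6.1]{Pitman}, states
that a sequence of integers $\ge-1$ with sum $-y_1<0$ has exactly $y_1$ good
rotations. Therefore the sum is
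$\frac{y_1(m-1)}{\ell}\binom{\ell}{m-1}=y_1\binom{\ell-1}{m-2}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:refined} and of (b)$\Rightarrow$(a) in
Theorem~\ref{thm:attach}]
Replacing an edge $(i,n+1)$ with $i\in[r]$ by $(i,n)$ does not change $H$,
$H^+$ or $w_1,\dots,w_{m-1}$. By \eqref{eq:cut} it does not change $E_G$
either. Thus we may assume
\begin{equation}\label{eq:nosink}
\mu_{i,m+1}=0\qquad\text{for all }i\in[r].
\end{equation}
Let $\vec x\in\ZZ_{>0}^r$. If \eqref{eq:mu} holds, then Lemma~\ref{lem:cut}
with $J=\{2,\dots,m\}$ and Lemma~\ref{lem:cyc2} give
\[
E_G(\vec k)=\frac1{m-1}\binom{|\vec k|+d_H+m-2}{m-2}
\sum_{f\in\Omega}\bigl(y+w_1(f)\bigr).
\]
Cutting $H^+$ after $r$ gives the head $H$ and a tail consisting of two
parallel edges, whose polynomial is $y$. Hence, by \eqref{eq:cut},
\begin{equation}\label{eq:Hplus}
E_{H^+}(\vec x,y)=\sum_{f\in\Omega}\bigl(y+w_1(f)\bigr).
\end{equation}
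Since $d_G=d_H+m-1$, this proves \eqref{eq:refined}. The polynomial
\eqref{eq:Hplus} is linear in $y$ and $E_G$ does not involve its last variable,
so (b) implies (a) after a translation of $z$.
\end{proof}

\section{Product formulas}\label{sec:products}

In this section we apply the two factorizations to specific graphs.

Given positive integers $m_1,\dots,m_s$ with sum $n$, divide $[n+1]$ into
consecutive intervals $B_1,\dots,B_{s+1}$ of sizes $m_1,\dots,m_s$ and
$m_{s+1}=1$. Let $\Car(m_1,\dots,m_s)$ be the graph in which consecutive
vertices of each interval are joined, and every vertex of $B_i$ is joined to
every vertex of $B_{i+1}$. Then $\Car(n)=\PS_{n+1}$ and
$\Car(1,n-1)=\Car_{n+1}$, while $\Car(r,n-r)$ is the $r$-caracol graph of Yip
\cite{Yip}.

\begin{corollary}\label{cor:layers}
For $G=\Car(m_1,\dots,m_s)$ we have
\[
E_G(x_1^{m_1},\dots,x_s^{m_s})=\prod_{i=1}^s\frac1{m_i}
\binom{\sum_{j=1}^im_j(x_j+m_{j+1})-i-1}{m_im_{i+1}-1}.
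\]
\end{corollary}

\begin{proof}
Let $G_i$ be the head obtained by cutting $G$ after $B_i$, with $G_s=G$. Then
$d_{G_i}=\sum_{j\le i}(m_jm_{j+1}-1)$. Cutting $G_i$ just before $B_i$ gives
the head $G_{i-1}$ and the evenly attached tail $\PS(m_i,m_im_{i+1}-1)$. Now
apply Theorem~\ref{thm:main} for $i=s,\dots,1$.
\end{proof}

\begin{corollary}\label{cor:rcar}
For $G=\Car(r,m)$ with $m\ge3$ we have
\begin{multline*}
E_G(x^r,y,z^{m-1})=\frac{rx+my+rm-1}{rm(m-1)}\binom{rx+rm-2}{rm-1}\\
\times\binom{rx+y+(m-1)z+rm+m-3}{m-2}.
\end{multline*}
\end{corollary}

\begin{proof}
Here $H=\PS(r,rm-1)$, so $E_H(x^r)=\frac1r\binom{rx+rm-2}{rm-1}$ by
Lemma~\ref{lem:cyc1}. By Lemma~\ref{lem:cut} the mean of $w_1$ over $\Omega$ is
$(rx+rm-1)/m$. The formula follows from \eqref{eq:refined} and
\eqref{eq:Hplus}.
\end{proof}

Taking the part of top degree, we obtain
\[
\vol\FF_{\Car(r,m)}(x^r,y,z^{m-1})
=\frac{(rm+m-2)!}{r\,m!\,(rm-1)!}(rx)^{rm-1}(rx+my)\bigl(rx+y+(m-1)z\bigr)^{m-2}.
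\]
The case $y=z$ is due to Yip \cite{Yip}. The case $r=1$ is the second
conjecture of \cite{Benedetti} proved in \cite[Section~5]{JangKim}. By
Theorem~\ref{thm:lidskii}, Corollary~\ref{cor:rcar} also counts the lattice
points of the polytope in that conjecture:
\[
K_{\Car_{n+1}}(a,b,c^{n-2})=\frac{a+(n-1)(b+1)}{(n-1)(n-2)}
\binom{a+n-2}{n-2}\binom{a+b+(n-2)(c+1)}{n-3}.
\]

\begin{corollary}\label{cor:morris}
Suppose that $G$ has an evenly attached tail $\PS(m,d)$ with $\mu_{i,1}=1$ for
all $i$, and that any two vertices in $[r]$ are joined by $c$ edges. Then for
positive integers $x$ and $z$,
\begin{multline*}
E_G(x^r,z^m)=\frac1m\binom{rx+mz+c\binom r2+r(m-1)+d-1}{d}\\
\times\prod_{j=0}^{r-1}
\frac{\Gamma\bigl(x+m-1+(r-1+j)\frac c2\bigr)\,\Gamma\bigl(1+\frac c2\bigr)}
{\Gamma\bigl(x+j\frac c2\bigr)\,\Gamma\bigl(m+j\frac c2\bigr)\,
\Gamma\bigl(1+(j+1)\frac c2\bigr)}.
\end{multline*}
\end{corollary}

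\begin{proof}
In $\widehat H(x^r)$ each vertex of $[r]$ has $x$ edges from the source, $m$
edges to the sink, and $c$ edges to every later vertex of $[r]$. Corteel, Kim,
and M\'esz\'aros \cite{CKM} deduced from the Morris identity that the volume of
its flow polytope is the above product over $j$; see \cite[Section~1]{MS} for
this normalization. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Two converses}\label{sec:converse}

In this section we show that the conditions in our factorizations are
necessary. We denote the standard basis vectors by $\vec e_1,\vec e_2,\dots$.

\subsection{The possible tails}

Theorem~\ref{thm:main} gives (b)$\Rightarrow$(a) in Theorem~\ref{thm:tails},
and the converse is trivial for $m=1$. So let $m\ge2$, let $T$ contain
$\PS_{m+1}$, and assume (a). Write $d=d_T$ and $\kappa=\kappa_T$, and let
$\vec t$ refer to $T$. Then $t_1,\dots,t_{m-1}\ge1$.

\begin{lemma}\label{lem:const}
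The sum $\sum_{\sigma\in\Sym_m}\kappa(\sigma\vec s)$ has the same value for all
$\vec s\in\ZZ_{\ge0}^m$ with $|\vec s|=d$.
\end{lemma}

\begin{proof}
Let $\lambda=(\lambda_1,\dots,\lambda_m)$ be a partition of $N$, with zero
parts allowed. Take $r=m+1$, put $\lambda_i$ edges $(1,i+1)$ for $i\in[m]$, and
attach $T$ evenly with $\mu_{i,1}=1$ for all $i\in[r]$. The numbers of vertices
and edges of the resulting graph $G$ depend on $\lambda$ only through $N$. For
$\vec x=(1^r)$ the net flow in the head is $(0,\lambda_1,\dots,\lambda_m)$, so
\[
\sum_{f\in\Omega}\vec q^{\vec w(f)}=(q_1\cdots q_m)^{m+1}h_\lambda(q_1,\dots,q_m),
\]
where $h_\lambda$ is the complete homogeneous symmetric polynomial.

Let $\vec b=(m+2,\dots,m+2)$ and define a linear functional by
$\Lambda(\vec q^{\vec v})=E_T(\vec v+\vec b)$. By Lemma~\ref{lem:cut},
$E_G(1)=\Lambda(h_\lambda)$ and $E_H(1)=h_\lambda(1,\dots,1)$. Thus (a) gives a
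number $C_N$ such that $\Lambda(g)=C_N\,g(1,\dots,1)$ for all these
$g=h_\lambda$. By the Jacobi--Trudi identity they span the homogeneous
symmetric polynomials of degree $N$ in $m$ variables. We may therefore take
$g=\sum_\sigma\vec q^{\sigma\vec v}$, and we obtain
\[
\sum_{\sigma\in\Sym_m}E_T\bigl(\sigma(\vec v+\vec b)\bigr)=m!\,C_{|\vec v|}
\qquad\text{for all }\vec v\in\ZZ_{\ge0}^m.
\]
It follows that $\sum_\sigma E_T(\sigma\vec y)$ is a polynomial in $|\vec y|$.
Its part of degree $d$ is then a multiple of
$|\vec y|^d/d!=\sum_{|\vec s|=d}\prod_jy_j^{s_j}/s_j!$. Comparing coefficients
with \eqref{eq:lidskii} proves the lemma.
\end{proof}

Put $\kappa_0=\kappa(d\vec e_1)$. Since $t_1\ge1$, we have $\kappa(\vec s)=0$
unless $s_1>0$. Hence the common value in Lemma~\ref{lem:const} is
$(m-1)!\,\kappa_0$. Consequently, for positive integers with $\alpha+\beta=d$
and with $\alpha+\beta+\gamma=d$, respectively,
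\begin{align}
\label{eq:two}
\sum_{i,j}\kappa(\alpha\vec e_i+\beta\vec e_j)&=(m-1)\kappa_0,\\
\label{eq:three}
\sum_{i,j,l}\kappa(\alpha\vec e_i+\beta\vec e_j+\gamma\vec e_l)&=(m-1)(m-2)\kappa_0.
\end{align}
The sums are over distinct indices in $[m]$, and a term vanishes unless one of
the indices is $1$. For $m=2$ both sides of \eqref{eq:three} are zero.

Fix one edge $(i,i+1)$ for each $i\in[m-1]$ and call it the $i$th \emph{spine
edge}. Any other edge of $T$ with both ends in $[m]$ is a \emph{chord}.

\begin{lemma}\label{lem:chord}
The graph $T$ has no chords.
\end{lemma}

\begin{proof}
Let $\Phi$ be the set of integer $(d\vec e_1-\vec t)$-flows of $T$, so that
$|\Phi|=\kappa_0$. Put $R_i=t_{i+1}+\dots+t_m$. Then
$d>R_1>\dots>R_{m-1}\ge0$. In a flow $f\in\Phi$, the $i$th spine edge carries
$R_i$ minus the total flow on the chords $(j,l)$ with $j\le i<l$. In particular
$\Phi$ contains a flow $f_0$ vanishing on all chords, and $\kappa_0>0$.

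Let $b_i(f)$ be the minimum of $f$ on the first $i$ spine edges. Adding
$\alpha$ units to each of these edges shows that
\[
\kappa\bigl((d-\alpha)\vec e_1+\alpha\vec e_{i+1}\bigr)
=\bigl|\{f\in\Phi:b_i(f)\ge\alpha\}\bigr|.
\]
Let $g(\alpha)$ and $\eta(\alpha)$ be the numbers of pairs
$(f,i)\in\Phi\times[m-1]$ with $b_i(f)\ge\alpha$ and with $b_i(f)=\alpha$,
respectively. By \eqref{eq:two} we have $g(\alpha)+g(d-\alpha)=(m-1)\kappa_0$
for $0<\alpha<d$. This also holds for $\alpha=0$ and $\alpha=d$, because
$0\le b_i(f)<d$. Taking differences gives
\begin{equation}\label{eq:eta}
\eta(\alpha)=\eta(d-1-\alpha)\qquad(0\le\alpha\le d-1).
\end{equation}

Suppose that there is a chord $(j,l)$. Then $j<m$ and $t_j\ge2$, since $j$ also
has a spine edge and an edge to $m+1$. Let $p\ge0$ be the least integer with
$t_{p+1}\ge2$. Then $p\le m-2$, $t_1=\dots=t_p=1$, and no chord starts in
$[p]$. For every $f\in\Phi$ we thus have $b_i(f)=d-i$ if $i\le p$, and
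$b_i(f)\le R_{p+1}\le d-p-2$ if $i>p$. By \eqref{eq:eta},
\begin{equation}\label{eq:gap}
\eta(\alpha)=\kappa_0\quad(0\le\alpha<p),\qquad \eta(p)=0.
\end{equation}

If $p=0$, put $R_{l-1}$ units on the chord $(j,l)$ and nothing on the other
chords. This gives $f\in\Phi$ with $b_{l-1}(f)=0$, contradicting $\eta(0)=0$.

Now let $p\ge1$. Any $f\in\Phi$ can be changed into $f_0$ by moving one unit at
a time from a chord to the spine, and each move increases $b_i$ by $0$ or $1$.
Since $b_i$ never equals $p$, we have $b_i(f)<p$ if and only if
$b_i(f_0)=R_i<p$. By \eqref{eq:gap}, exactly $p$ of the distinct nonnegative
integers $R_i$ are less than $p$. Hence $t_m=R_{m-1}=0$, and so
$\kappa(\vec s)=0$ whenever $s_m>0$. On the other hand $t_{p+1}\ge2$ gives
$d\ge m$, so we can choose $\vec s$ with all entries positive. For this
$\vec s$ the sum in Lemma~\ref{lem:const} is $0$, whereas its value is
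$(m-1)!\,\kappa_0>0$.
\end{proof}

It remains to find $\vec t$, which amounts to a converse of the cyclic argument
in Lemma~\ref{lem:cyc1}.

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
By Lemma~\ref{lem:chord}, $\kappa(\vec s)$ is $1$ if $\vec s\ge\vec t$ and $0$
otherwise. Put $\tau_i=t_1+\dots+t_i$ and
\[
F(\alpha)=\bigl|\{i\in[m-1]:\tau_i\le\alpha\}\bigr|\qquad(0\le\alpha<d).
\]
Then $F(0)=0$. We have $\alpha\vec e_1+(d-\alpha)\vec e_{i+1}\ge\vec t$ if and
only if $i\le F(\alpha)$, so \eqref{eq:two} reads
\begin{equation}\label{eq:F2}
F(\alpha)+F(d-\alpha)=m-1\qquad(0<\alpha<d).
\end{equation}

Let $\alpha,\beta,\gamma$ be positive with sum $d$. For $1\le i<j\le m-1$ we
have $\alpha\vec e_1+\beta\vec e_{i+1}+\gamma\vec e_{j+1}\ge\vec t$ if and only
if $i\le F(\alpha)$ and $j\le F(\alpha+\beta)=m-1-F(\gamma)$. The number of
such pairs $(i,j)$ is
\[
F(\alpha)\bigl(m-1-F(\gamma)\bigr)-\binom{F(\alpha)+1}{2}.
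\]
Put $S=F(\alpha)+F(\beta)+F(\gamma)$. Summing over the six orderings of
$\alpha,\beta,\gamma$ turns \eqref{eq:three} into $(2m-3)S-S^2=(m-1)(m-2)$.
Therefore
\begin{equation}\label{eq:F3}
F(\alpha)+F(\beta)+F(\gamma)\in\{m-2,m-1\}.
\end{equation}

Extend $F$ to $\ZZ$ by $F(\alpha+d)=F(\alpha)+m$. We claim that
\begin{equation}\label{eq:additive}
F(\alpha+\beta)-F(\alpha)-F(\beta)\in\{0,1\}\qquad\text{for all }\alpha,\beta\in\ZZ.
\end{equation}
The left side has period $d$ in each variable and vanishes if $\alpha\beta=0$,
so let $0<\alpha,\beta<d$. If $\alpha+\beta=d$, use \eqref{eq:F2}. If
$\alpha+\beta<d$, combine \eqref{eq:F2} with \eqref{eq:F3} for the triple
$(\alpha,\beta,d-\alpha-\beta)$. If $\alpha+\beta>d$, do the same for the
triple $(d-\alpha,d-\beta,\alpha+\beta-d)$. This proves the claim.

Applying \eqref{eq:additive} $d-1$ times gives
\[
dF(\alpha)\le F(d\alpha)=m\alpha\le dF(\alpha)+d-1,
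\]
that is, $F(\alpha)=\lfloor m\alpha/d\rfloor$. By \eqref{eq:F2}, $m\alpha/d$ is
not an integer for $0<\alpha<d$, so $\gcd(m,d)=1$. For $i\in[m-1]$ and
$0\le\alpha<d$, the conditions $\tau_i\le\alpha$, $i\le F(\alpha)$ and
$\lceil id/m\rceil\le\alpha$ are equivalent. As $\tau_i$ and
$\lceil id/m\rceil$ both lie in $[d]$, they are equal. Hence $T=\PS(m,d)$.
\end{proof}

\begin{remark}
The assumption that $T$ contains $\PS_{m+1}$ cannot be omitted. If $T$ consists
of two edges $(1,2)$ and two edges $(2,3)$, then
$E_T(y_1,y_2)=y_1(y_1+y_2+1)$. Thus $E_T(y_1,y_2)+E_T(y_2,y_1)$ depends only on
$y_1+y_2$, and (a) follows as in the proof of Theorem~\ref{thm:main}. We do not
classify the tails outside the class in Theorem~\ref{thm:tails}.
\end{remark}

\subsection{The possible attachments}

Let $m\ge3$ and $u=y+(m-1)z$. We use $y$ and $u$ as coordinates on
$\CC[y,z]$ when convenient. Lemma~\ref{lem:cyc2} gives
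\begin{equation}\label{eq:Pyz}
P(y,z^{m-1})=\frac{y(u+1)(u+2)\cdots(u+m-2)}{(m-1)!}.
\end{equation}

\begin{lemma}\label{lem:split}
Let $\vec v^{(1)},\dots,\vec v^{(M)}\in\CC^m$, where $M\ge1$, and let $\vec v$
be their sum. If $Q=\sum_{l=1}^MP\bigl((y,z^{m-1})+\vec v^{(l)}\bigr)$ is a
product of linear factors, then $v_2=\dots=v_{m-1}$.
\end{lemma}

\begin{proof}
The part of $P$ of degree $m-1$ is
$V=\sum_{\vec s\ge\vec t}\prod_jy_j^{s_j}/s_j!$, where $\vec t=(1^{m-1},0)$.
Define a linear map $\phi$ from $\CC^m$ to the forms of degree $m-2$ by
$\phi(\vec e_j)=(\partial_jV)(y,z^{m-1})$. Then
\[
Q=M\,P(y,z^{m-1})+\phi(\vec v)+(\text{terms of degree at most }m-3).
\]
By \eqref{eq:Pyz}, the part of $Q$ of top degree is a nonzero multiple of
$yu^{m-2}$. Up to scalars, one linear factor of $Q$ is therefore $y$ plus a
constant and each of the others is $u$ plus a constant. So $Q$, as a polynomial
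in $y$ and $u$, has degree one in $y$. Together with \eqref{eq:Pyz} this shows
that $\phi(\vec v)$ lies in the span $W$ of $u^{m-2}$ and $yu^{m-3}$.

Next we show that $\phi$ has rank at least $m-1$. Let $j\in[m-1]$. The
polynomial $(\partial_j-\partial_{j+1})V$ is the sum of $\prod_iy_i^{s_i}/s_i!$
over those $\vec s$ with $|\vec s|=m-2$ for which $\vec s+\vec e_j\ge\vec t$
holds and $\vec s+\vec e_{j+1}\ge\vec t$ fails. Every such $\vec s$ has
$s_1+\dots+s_j=j-1$, and $(j-1)\vec e_1+(m-1-j)\vec e_{j+1}$ is one of them.
Hence $\phi(\vec e_j-\vec e_{j+1})$, as a polynomial in $y$ and $z$, has degree
exactly $j-1$ in $y$. These $m-1$ polynomials are thus linearly independent.

It follows that $\dim\phi^{-1}(W)\le3$. We have $\phi(\vec e_m)=0$, and
differentiating $V(y,z^{m-1})=yu^{m-2}/(m-1)!$ with respect to $y$ and $z$
shows that $\phi(\vec e_1)$ and $\phi(\vec e_2+\dots+\vec e_m)$ lie in $W$. So
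$\phi^{-1}(W)$ is spanned by $\vec e_1$, $\vec e_2+\dots+\vec e_m$ and
$\vec e_m$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem~\ref{thm:attach}]
As before we may assume \eqref{eq:nosink}. Let
$Q_{\vec x}=E_G(\vec x,y,z+c_2,\dots,z+c_m)$. Its coefficients are polynomials
in $\vec x$, and by \eqref{eq:cut} its degree in $y,z$ is at most $m-1$. In the
space of polynomials of degree at most $m-1$, the products of $m-1$ polynomials
of degree at most one form a Zariski closed set, because it is the cone over
the image of the projective variety $(\mathbb P^2)^{m-1}$ under multiplication.
Since $\ZZ_{>0}^r$ is Zariski dense, $Q_{\vec x}$ is such a product for every
$\vec x\in\CC^r$. We are therefore free to choose the net flow $\vec a$ of the
head in Lemma~\ref{lem:cut}.

First take $\vec a=\vec 0$. Then $\Omega$ contains only the zero flow, for
which $w_j$ equals $\delta_j:=\sum_i\mu_{i,j}$. Lemma~\ref{lem:split} gives
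\begin{equation}\label{eq:cdelta}
c_2+\delta_2=\dots=c_{m-1}+\delta_{m-1}.
\end{equation}

Next take $\vec a=\vec e_i$ with $i\in[r]$. Then $\Omega$ is the set of
directed paths in $G$ that start at $i$ and stop on reaching the tail. Let
$\pi_{i,j}$ be the number of them ending at $r+j$. By \eqref{eq:cut} and
\eqref{eq:cdelta}, and because $P$ does not involve its last variable, a
translation of $y$ and $z$ turns $Q_{\vec x}$ into
\[
Q=\sum_{j=1}^m\pi_{i,j}\,P\bigl((y,z^{m-1})+\vec e_j\bigr).
\]
By Lemma~\ref{lem:split}, the numbers $\pi_{i,2},\dots,\pi_{i,m-1}$ have a
common value $\beta$. Put $\alpha=\pi_{i,1}$, $\epsilon=\pi_{i,m}-\beta$ and
$M=\sum_j\pi_{i,j}$. Since $G$ contains the path $i\to i+1\to\dots\to r+1$, we
have $M\ge\alpha>0$. With $\bar u=u+m-1$, Lemma~\ref{lem:cyc2} gives
\begin{align*}
Q&=\left(\frac{\alpha(y+1)}{m-1}+\beta y\right)\binom{u+m-1}{m-2}
+\frac{\epsilon y}{m-1}\binom{u+m-2}{m-2}\\
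&=\frac1{(m-1)!}\Bigl(My\bar u+\alpha\bar u-(m-2)\epsilon y\Bigr)\prod_{l=2}^{m-2}(u+l).
\end{align*}
The quadratic factor must have the form $M(y+A)(\bar u+B)$. Comparing
coefficients, we get $MA=\alpha\ne0$, $AB=0$ and $MB=-(m-2)\epsilon$. Hence
$\epsilon=0$.

We have shown that $\pi_{i,2}=\dots=\pi_{i,m}$ for every $i\in[r]$. Classifying
paths by their first edge gives
\[
\mu_{i,j}=\pi_{i,j}-\sum_{(i,l)}\pi_{l,j},
\]
where the sum is over the edges $(i,l)$ with $l\le r$. Therefore
$\mu_{i,2}=\dots=\mu_{i,m}$, which is \eqref{eq:mu}. Now \eqref{eq:cdelta}
gives $c_2=\dots=c_{m-1}$.
\end{proof}

\begin{example}
For $\nu=(\nu_1,\dots,\nu_\ell)\in\ZZ_{\ge0}^\ell$, the $\nu$-caracol graph
$\car(\nu)$ of von Bell et al.~\cite{vonBell} has $r=1$, tail $\PS_{\ell+2}$
and $(\mu_{1,1},\dots,\mu_{1,\ell+2})=(1,\nu_1,\dots,\nu_\ell,0)$. Let
$\ell\ge2$. By Theorem~\ref{thm:attach}, $E_{\car(\nu)}(x,y,z^\ell)$ can be a
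product of linear factors only if all $\nu_j$ have a common value $p$. In that
case it is such a product, since \eqref{eq:refined} and \eqref{eq:Hplus} give
\[
E_{\car(\nu)}(x,y,z^\ell)=\frac1\ell\left(y+\frac{x+\ell p}{\ell p+1}\right)
\binom{x+\ell p-1}{\ell p}\binom{x+y+\ell(z+p+1)-1}{\ell-1}.
\]
\end{example}

\section{The Ehrhart series}\label{sec:ehrhart}

In this section we apply Lemma~\ref{lem:cyc2} to the lattice points of the
polytope in Theorem~\ref{thm:JK}. We need two elementary facts about
derivatives. The first is the identity
\begin{equation}\label{eq:der}
\frac1{p!}\frac{d^p}{dq^p}\frac{q^a}{(1-q)^e}
=\frac1{(1-q)^{e+p}}\sum_{l=0}^p\binom a{p-l}\binom{e-a+p-1}{l}q^{a-p+l},
\end{equation}
which follows by induction on $p$. For the second, call a fraction
$g(q)/(1-q)^e$ with $e\ge1$ \emph{admissible} if $g$ is a nonzero polynomial of
degree at most $e$ with nonnegative coefficients and only real zeros.

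\begin{lemma}\label{lem:rolle}
The derivative of an admissible fraction is admissible.
\end{lemma}

\begin{proof}
The derivative is $\tilde g/(1-q)^{e+1}$, where $\tilde g=(1-q)g'+eg$. If
$g=\sum g_iq^i$, then $\tilde g$ has the coefficients
$(i+1)g_{i+1}+(e-i)g_i\ge0$. Moreover $\tilde g(1)>0$ and
$\deg\tilde g\le\deg g$. The zeros of $g$ lie in $(-\infty,0]$, so by Rolle's
theorem $\tilde g$ has at least $\deg g-1$ real zeros, counted with
multiplicity. Hence all of its zeros are real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hstar}]
Put $m=n-1$ and $N=kn+n-3$. The polytope has dimension $N+m-1$, and its Ehrhart
polynomial $L(t)$ counts the integer $(t,0^n)$-flows of $\GG(k,\dots,k)$.

First choose the flow on the edges leaving the vertices $0$ and $1$. Summing
over the amount $j$ that passes through $1$, the number of choices is
\[
A(t)=\sum_{j=0}^t\multiset kj\multiset mj\multiset{km}{t-j}.
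\]
Each choice delivers a vector $\vec v\in\ZZ_{\ge0}^m$ with $|\vec v|=t$ to the
vertices $2,\dots,n$, and the multiset of these vectors is $\Sym_m$-invariant.
The number of ways to complete the flow is
$K_{\PS_{m+1}}(\vec v)=P(\vec v+\vec e_1)$. The mean of $v_1$ is $t/m$, so
Lemma~\ref{lem:cyc2} gives
\[
L(t)=\frac{t/m+1}{m-1}\binom{t+m-1}{m-2}A(t)=\frac1m\binom{t+m}{m-1}A(t).
\]

Let $B(q)=\sum_i\binom{k-1}i\binom{m-1}iq^i$. By \eqref{eq:der},
\begin{equation}\label{eq:B}
\sum_{j\ge0}\multiset kj\multiset mjq^j
=\frac1{(m-1)!}\frac{d^{m-1}}{dq^{m-1}}\frac{q^{m-1}}{(1-q)^k}
=\frac{B(q)}{(1-q)^{k+m-1}}.
\end{equation}
Thus $\sum_tA(t)q^t=B(q)/(1-q)^{N+1}$, and
\begin{equation}\label{eq:rodrigues}
\frac{q\,h^*(q)}{(1-q)^{N+m}}=\sum_{t\ge0}L(t)q^{t+1}
=\frac1{m!}\frac{d^{m-1}}{dq^{m-1}}\frac{q^mB(q)}{(1-q)^{N+1}}.
\end{equation}
Applying \eqref{eq:der} with $a=m+i$, $e=N+1$, $p=m-1$ and $l=j-i$, we obtain
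\[
h^*(q)=\frac1m\sum_{0\le i\le j}\binom{k-1}i\binom{m-1}i
\binom{m+i}{j+1}\binom{N-1-i}{j-i}q^j,
\]
which is the stated formula.

If $m\le k$, then \eqref{eq:B} and Lemma~\ref{lem:rolle} show that $B$ has only
real zeros. Since $B$ is symmetric in $k$ and $m$, this holds in all cases. The
degree of $q^mB(q)$ is at most $m+k-1\le N+1$, so the last fraction in
\eqref{eq:rodrigues} is admissible. By Lemma~\ref{lem:rolle}, $h^*$ has only
real zeros.
\end{proof}

For $k=1$ the coefficients in Theorem~\ref{thm:hstar} are the rational Narayana
numbers $\frac1{n-1}\binom{n-1}{j+1}\binom{2n-4}{j}$. In this case the polytope
is a $\nu$-caracol flow polytope, whose $h^*$-polynomial was shown in
\cite{vonBell} to be the $\nu$-Narayana polynomial.

\end{document}
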